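\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\by}{\mathbf{Y}}
\DeclareMathOperator{\On}{On}

\begin{document}

\title[A short proof for the TAP iteration]{The TAP iteration from an arbitrary starting point:\\ a short proof of convergence up to the AT line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gufler, Schertzer and Schmidt on the TAP iteration for the Sherrington--Kirkpatrick model. It covers both of their Onsager corrections, all temperatures and fields, and arbitrary starting points. It also yields their Gaussian approximation of the effective fields at rate $N^{-1/2}$. A single induction, free of graph combinatorics, shows that the iterates depend weakly on any fixed row of the disorder. Averaging over such rows produces fields which are conditionally Gaussian. The limit of the overlaps is then found by iterating a probability generating function.
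\end{abstract}

\maketitle

\section{Introduction and main results}

Let $g_{ij}=g_{ji}$, $1\le i<j\le N$, be independent standard Gaussians, put $g_{ii}=0$, and fix $\beta,h\in\R$. To construct approximate solutions of the TAP equations \cite{TAP} for the Sherrington--Kirkpatrick model, Gufler, Schertzer and Schmidt \cite{GSS} study the iteration
\begin{equation}\label{e:iter}
m_i^{(k+1)}:=\tanh\big(h+Y_i^{(k)}\big),\qquad
Y_i^{(k)}:=\frac{\beta}{\sqrt N}\sum_{j=1}^N g_{ij}m_j^{(k)}-\On_i^{(k)},\qquad k\ge1.
\end{equation}
The starting point $m^{(1)}\in[-1,1]^N$ is arbitrary but independent of $(g_{ij})$, and $m^{(0)}:=0$. We call the $Y_i^{(k)}$ \textsf{effective fields}, and define the \textsf{overlaps}
\[
q_N^{(k,l)}:=\frac1N\sum_{i=1}^N m_i^{(k)}m_i^{(l)},\qquad q_N^{(k)}:=q_N^{(k,k)}.
\]
There are two versions of the \textsf{Onsager correction}, and everything below applies to both:
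\[
\text{(I)}\quad \On_i^{(k)}:=\beta^2\big(1-q_N^{(k)}\big)m_i^{(k-1)},
\qquad\quad
\text{(II)}\quad \On_i^{(k)}:=\frac{\beta}{\sqrt N}\sum_{j\ne i}\frac{\partial m_j^{(k)}}{\partial g_{ij}}.
\]

We write $Z$ for a standard Gaussian and $\EE$ for the expectation over auxiliary Gaussians. For $x,y\ge0$ and $t^2\le xy$ let
\begin{gather*}
\chi(x):=\EE\tanh(h+\beta\sqrt xZ),\qquad \phi(x):=\EE\tanh^2(h+\beta\sqrt xZ),\\
\psi(t,x,y):=\EE\big[\tanh(h+\beta Z')\tanh(h+\beta Z'')\big],
\end{gather*}
where $(Z',Z'')$ is centered Gaussian with variances $x,y$ and covariance $t$. If $h=0$ and $|\beta|\le1$, put $q:=0$. In all other cases $\phi$ has exactly one positive fixed point (see Section~\ref{s:var}), which we call $q$. Let $\tilde q$ be the smallest fixed point of $t\mapsto\psi(t,q,q)$ in $[0,q]$. The \textsf{AT condition} is
\begin{equation}\label{e:AT}
\beta^2\,\EE\cosh^{-4}(h+\beta\sqrt qZ)\le1.
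\end{equation}
As in \cite{GSS}, the limit theorems require that
\begin{equation}\label{e:start}
\liminf_{N\to\infty}q_N^{(1)}>0\quad\text{a.s.}\qquad\text{in the case } h=0,\ |\beta|>1.
\end{equation}
Nothing is required for other values of $\beta,h$. The first statement is the pseudo-convergence of the algorithm.\footnote{We state it in the mean. By boundedness this is the same as in probability, which is the sense in which it is derived in \cite{GSS}.}

\begin{prop}\label{p:conv}
Let $\beta,h\in\R$ and assume \eqref{e:start}. Then \eqref{e:AT} is equivalent to
\[
\lim_{k,l\to\infty}\limsup_{N\to\infty}\frac1N\sum_{i=1}^N\E\Big[\big(m_i^{(k)}-m_i^{(l)}\big)^2\Big]=0.
\]
\end{prop}

It follows from the main theorem, \cite[Theorem 3]{GSS}, which identifies the limiting overlaps on both sides of the AT line.

\begin{theorem}\label{t:main}
Let $\beta,h\in\R$ and assume \eqref{e:start}. For every $\varepsilon>0$,
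\[
\lim_{k\to\infty}\limsup_{N\to\infty}\PP\big(|q_N^{(k)}-q|>\varepsilon\big)=0,\qquad
\lim_{\substack{k,l\to\infty\\ k\ne l}}\limsup_{N\to\infty}\PP\big(|q_N^{(k,l)}-\tilde q|>\varepsilon\big)=0.
\]
Moreover, $\tilde q=q$ if \eqref{e:AT} holds, and $\tilde q<q$ if it fails.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{p:conv}]
The average of $(m_i^{(k)}-m_i^{(l)})^2$ equals $q_N^{(k)}+q_N^{(l)}-2q_N^{(k,l)}$. This is bounded, and by Theorem~\ref{t:main} it tends to $2(q-\tilde q)$ in probability along $k\neq l$.
\end{proof}

The third statement is the central limit theorem for the effective fields.

\begin{prop}\label{p:clt}
Let $\beta,h\in\R$, assume \eqref{e:start}, and fix sites $i_1,\dots,i_L$. Let first $N\to\infty$ and then $k_1,\dots,k_L\to\infty$, keeping the pairs $(i_s,k_s)$ distinct. Then $(Y_{i_s}^{(k_s)})_{s\le L}$ converges weakly to the centered Gaussian vector with covariance
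\[
\Sigma_\infty(s,s)=\beta^2q,\qquad \Sigma_\infty(s,t)=\beta^2\tilde q\,\I_{\{i_s=i_t\}}\quad(s\ne t).
\]
\end{prop}

These results, and Theorems~\ref{t:gauss} and~\ref{t:prop} below, are due to \cite{GSS}. Our contribution is the proof. We outline it in Section~\ref{s:sketch} and compare it with earlier arguments in Section~\ref{s:prev}. Sections~\ref{s:cavity} and~\ref{s:cov} treat the limit $N\to\infty$, Section~\ref{s:fp} treats the limit $k\to\infty$, and Section~\ref{s:end} combines the two.

\section{Sketch of the proof}\label{s:sketch}

The limit $N\to\infty$ is described by two estimates. Their constants do not depend on $N$, on the sites or on the starting point, and \eqref{e:start} is not needed for them. For a positive semidefinite matrix $\Sigma$, let $\Gamma_f(\Sigma)$ be the mean of $f$ under the centered Gaussian law with covariance $\Sigma$.

\begin{theorem}[Gaussian approximation]\label{t:gauss}
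Let $\by:=(Y_{i_s}^{(k_s)})_{s\le L}$ and $\Sigma(s,t):=\beta^2q_N^{(k_s,k_t)}\I_{\{i_s=i_t\}}$. There is $C=C(\beta,L,\max_sk_s)$ such that
\[
\big|\E f(\by)-\E\,\Gamma_f(\Sigma)\big|\le\frac{C}{\sqrt N}
\]
for every $f\in\mathcal C^2(\R^L)$ whose first and second partial derivatives are bounded by $1$.
\end{theorem}

This class of test functions contains the one which defines the distance $d_2$ in \cite[Theorem 6]{GSS}. For the second estimate put $\bar m:=N^{-1}\sum_im_i^{(1)}$.

\begin{theorem}[Recursion for the overlaps]\label{t:prop}
For $k,l\ge1$ there is $C=C(\beta,k,l)$ such that
\begin{align*}
\E\Big[\Big(q_N^{(k+1,l+1)}-\psi\big(q_N^{(k,l)},q_N^{(k)},q_N^{(l)}\big)\Big)^2\Big]&\le\frac C{\sqrt N},\\
\E\Big[\Big(q_N^{(k+1,1)}-\bar m\,\chi\big(q_N^{(k)}\big)\Big)^2\Big]&\le\frac C{\sqrt N}.
\end{align*}
\end{theorem}

We write $Y_i^{(k)}=T_im^{(k)}+\cE_i^{(k)}$, where $T_i$ is the Gaussian divergence in the $i$-th row of the disorder and the error $\cE_i^{(k)}$ vanishes under (II). The proof then rests on three observations.

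\begin{itemize}
\item \emph{A crude bound on derivatives reproduces itself.} Differentiate $m_i^{(k)}$ with respect to some of the couplings $\beta g_e/\sqrt N$. The result is of order at most $1$ if one of the edges $e$ contains $i$, and at most $N^{-1/2}$ otherwise. Only boundedly many sites are of the first kind. So the differentiated vector has root mean square $O(N^{-1/2})$, and $T_i$ maps it to a variable of the same size. This closes the induction on $k$.

\item \emph{Averaging over rows gives Gaussians.} By the Poincar\'e inequality, $T_im^{(k)}$ changes by $O(N^{-1/2})$ when $m^{(k)}$ is replaced by its average over a few rows, including the $i$-th. What remains is a linear form in the $i$-th row, with coefficients independent of that row. Theorems~\ref{t:gauss} and~\ref{t:prop} both follow from this.

\item \emph{The limiting recursion is governed by a contraction and a generating function.} The map $\phi$ contracts in logarithmic coordinates. The map $\rho\mapsto\psi(q\rho,q,q)/q$ is a probability generating function, whose mean is the left-hand side of \eqref{e:AT}. One Cauchy--Schwarz inequality keeps the correlations away from its unstable fixed point.
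\end{itemize}

\section{Previous work}\label{s:prev}

Bolthausen \cite{Bo} proved pseudo-convergence up to the AT line for $h\ne0$, for the iteration started at $m_i^{(1)}=\sqrt q$ with $q$ in place of $q_N^{(k)}$ in (I). His conditioning technique underlies the state evolution of approximate message passing (AMP) \cite{BM}. Reeves \cite{Re} gives a streamlined derivation of state evolution by a coupling, for Lipschitz updates and a nondegenerate covariance. Bao, Han and Xu \cite{BHX} represent an AMP iterate as the scalar product of one row with a leave-one-out iterate. Their error is $N^{-1/2}$ times a power of $\log N$, and is obtained from trace estimates for a matrix recursion. These works concern corrections of type (I). Correction (II) involves derivatives in the disorder whose order grows with $k$, and we know of no treatment of it other than \cite{GSS}.

The closest work is therefore \cite{GSS}. Our proof is shorter at the following points.

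\begin{itemize}
\item The derivative bounds of \cite{GSS} gain a factor $N^{-1/2}$ for each connected component of a multigraph that avoids the given site. They and the bounds on $\cE^{(k)}$ take two inductions and five lemmas, based on moment expansions and sums over partitions. We show that one such factor is enough, and we neither need nor recover the finer bounds.
\item Stein's equation with a random covariance $\Sigma$, and with it the differentiation of $\Sigma^{1/2}$, is replaced by a conditional expectation. No separate concentration estimate for the overlaps is needed.
\item The fixed point analysis needs no tracking of orbits through intervals, and no separate argument for negative correlations.
\end{itemize}

Several ideas are borrowed. From \cite{GSS} we take the error term $\cE^{(k)}$, the chain rule computation behind \eqref{e:Erec}, the lower bound in \eqref{e:elastic}, and the plan of an induction over all derivatives and moments. Moment bounds for derivatives of AMP iterates appear earlier in Chen and Lam \cite{CL}. Lemma~\ref{l:cavity} is a variant of the representation in \cite{BHX}, in which rows are averaged out rather than deleted. The identity behind Lemma~\ref{l:div}(a) is classical, and was applied to TAP equations by Chatterjee \cite{Ch}. Lemma~\ref{l:div}(b) is a weak and elementary form of Meyer's inequality \cite{Nu}. The upper bound in \eqref{e:elastic} is the Lata{\l}a--Guerra lemma \cite[Proposition A.14.1]{Ta}. The convexity of $\psi(\cdot,q,q)$ and its link with \eqref{e:AT} are in \cite{Bo}. The reading of such maps as generating functions comes from the study of compositional kernels \cite{DFS,LT}.

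We prove whatever we use from this list. The only outside tools are Gaussian integration by parts, the Gaussian Poincar\'e inequality and the basic properties of Hermite polynomials.

\section{Cavity TAP}\label{s:cavity}

\subsection{Overview}

If $\beta=0$, then $Y^{(k)}=0$ and $m_i^{(k+1)}=\tanh h$, and all assertions are trivial. We assume $\beta\ne0$ from now on.

Let $W,W'$ be independent centered Gaussian vectors with covariances $\Sigma,\Sigma'$, possibly singular. Let $f\in\mathcal C^2$ have bounded first and second derivatives. Differentiating $\EE f(\sqrt\theta\,W+\sqrt{1-\theta}\,W')$ in $\theta$ and integrating by parts gives the familiar bound
\begin{equation}\label{e:interp}
|\Gamma_f(\Sigma)-\Gamma_f(\Sigma')|\le\frac12\sum_{s,t}\|\partial_s\partial_tf\|_\infty\,|\Sigma(s,t)-\Sigma'(s,t)|.
\end{equation}
In particular $\chi$, $\phi$ and $\psi$ are Lipschitz on their domains. The bound also reduces the central limit theorem to the other results.

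\begin{proof}[Proof of Proposition \ref{p:clt} (using Theorems \ref{t:main} and \ref{t:gauss})]
For $f\in\mathcal C_c^\infty(\R^L)$, Theorem~\ref{t:gauss} and \eqref{e:interp} give
\[
|\E f(\by)-\Gamma_f(\Sigma_\infty)|\le C_f\Big(\frac{C}{\sqrt N}+\sum_{s,t}\E|\Sigma(s,t)-\Sigma_\infty(s,t)|\Big),
\]
where $C_f$ depends only on $f$. The overlaps are bounded, so by Theorem~\ref{t:main} the right-hand side vanishes in the double limit. Since the limit law is a probability measure, these test functions suffice for weak convergence.
\end{proof}

In the rest of this section and in Section~\ref{s:cov} we condition on $m^{(1)}$, and so take it to be deterministic. For an edge $e=\{i,j\}$, $i\neq j$, put
\[
J_e=J_{ij}:=\frac{\beta g_{ij}}{\sqrt N},\qquad \partial_e=\partial_{ij}:=\frac{\partial}{\partial J_e},\qquad\sigma^2:=\E J_e^2=\frac{\beta^2}N.
\]
Call a function of $J$ \emph{regular} if it is smooth and its derivatives of each order $\ge 0$ grow at most polynomially. For a vector $u=(u_1,\dots,u_N)$ of regular functions define
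\[
T_iu:=\sum_{j\ne i}\big(J_{ij}u_j-\sigma^2\partial_{ij}u_j\big),\qquad
[u]_p:=\Big(\frac1N\sum_{j=1}^N\|u_j\|_p^2\Big)^{1/2},
\]
where $\|\cdot\|_p$ is the norm of $L^p(\PP)$. By induction all iterates are regular, and
\begin{equation}\label{e:split}
Y_i^{(k)}=T_im^{(k)}+\cE_i^{(k)},\qquad\text{where}\quad \cE_i^{(k)}:=\sigma^2\sum_{j\ne i}\partial_{ij}m_j^{(k)}-\On_i^{(k)}.
\end{equation}
Under (II) we have $\cE_i^{(k)}=0$. The definition of $T_i$ gives the commutation rule
\begin{equation}\label{e:comm}
\partial_{ij}T_iu=T_i\partial_{ij}u+u_j,\qquad\qquad\partial_eT_iu=T_i\partial_eu\quad\text{if }i\notin e.
\end{equation}

For a list $\alpha=(e_1,\dots,e_r)$ of edges, possibly empty or with repetitions, put $|\alpha|:=r$ and $\partial_\alpha:=\partial_{e_1}\cdots\partial_{e_r}$. We write $i\in\alpha$ if $i$ is an endpoint of one of these edges, and set
\[
w_\alpha(i):=\begin{cases}1&\text{if }i\in\alpha,\\ N^{-1/2}&\text{otherwise.}\end{cases}
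\]
Since $\alpha$ has at most $2|\alpha|$ endpoints,
\begin{equation}\label{e:count}
\Big(\frac1N\sum_{i=1}^Nw_\alpha(i)\Big)^2\le\frac1N\sum_{i=1}^Nw_\alpha(i)^2\le\frac{1+2|\alpha|}N.
\end{equation}
The notation $X\preceq b$ means that $\|X\|_p\le Cb$ for every $p<\infty$, where $C$ depends only on $p$, $\beta$, $k$ and the lengths of the lists involved. By H\"older's inequality, such bounds can be multiplied.

The next two statements are proved in Sections~\ref{s:deriv} and~\ref{s:div}, respectively.

\begin{theorem}\label{t:deriv}
For every $k\ge1$ and every site $i$,
\begin{align}
\partial_\alpha m_i^{(k)}&\preceq w_\alpha(i)&&\text{for all }|\alpha|\ge1,\label{e:A}\\
\partial_\alpha\cE_i^{(k)}&\preceq N^{-1/2}&&\text{for all }|\alpha|\ge0.\label{e:B}
\end{align}
\end{theorem}

\begin{lem}\label{l:div}
Let $u$ be a vector of regular functions.
\begin{itemize}
\item[(a)] $\|T_iu\|_2^2\le\beta^2[u]_2^2+\beta^4\max_{j\ne i}[\partial_{ij}u]_2^2$.
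\item[(b)] For each $p\ge2$ there are $n\ge2$ and $C$, depending only on $p$ and $\beta$, such that $\|T_iu\|_p\le C\max_{0\le|\alpha|\le n}[\partial_\alpha u]_n$.
\end{itemize}
\end{lem}

We first draw the consequences. For a set $S$ of sites, let $\cF_S$ be generated by the $J_e$ with $e\cap S=\emptyset$. Define
\[
\hat m_j^{(k)}:=\I_{\{j\notin S\}}\,\E\big[m_j^{(k)}\,\big|\,\cF_S\big],\qquad
\hat q^{(k,l)}:=\frac1N\sum_{j}\hat m_j^{(k)}\hat m_j^{(l)},
\]
and, for $i\in S$, the \textsf{cavity fields}
\[
\hat Y_i^{(k)}:=\sum_{j\notin S}J_{ij}\hat m_j^{(k)}.
\]

\begin{lem}\label{l:cavity}
Given $\cF_S$, the cavity fields are jointly centered Gaussian, and the covariance of $\hat Y_i^{(k)}$ and $\hat Y_j^{(l)}$ is $\beta^2\hat q^{(k,l)}\I_{\{i=j\}}$. Moreover, there is $C=C(\beta,k,l,|S|)$ such that for $i\in S$,
\[
\big\|Y_i^{(k)}-\hat Y_i^{(k)}\big\|_2+\big\|q_N^{(k,l)}-\hat q^{(k,l)}\big\|_2\le\frac C{\sqrt N}.
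\]
\end{lem}

\begin{proof}
The $J_{ij}$ with $i\in S$, $j\notin S$ are independent of each other and of $\cF_S$. This proves the first claim.

Let $u^{(k)}:=m^{(k)}-\hat m^{(k)}$, which is regular. By \eqref{e:A} and \eqref{e:count}, $[\partial_em^{(k)}]_2^2\le C/N$ for every edge $e$. The Gaussian Poincar\'e inequality, applied given $\cF_S$, states that
\[
\big\|X-\E[X\,|\,\cF_S]\big\|_2^2\le\sigma^2\sum_{e\cap S\ne\emptyset}\|\partial_eX\|_2^2
\]
for regular $X$. At most $|S|N$ edges meet $S$, and therefore
\[
[u^{(k)}]_2^2\le\frac{|S|}N+\sigma^2\sum_{e\cap S\ne\emptyset}[\partial_em^{(k)}]_2^2\le\frac CN.
\]
All coordinates of $m^{(k)}$ and $\hat m^{(k)}$ lie in $[-1,1]$, so
\[
\big\|q_N^{(k,l)}-\hat q^{(k,l)}\big\|_2\le[u^{(k)}]_2+[u^{(l)}]_2\le C/\sqrt N.
\]
For $i\in S$ we have $\partial_{ij}\hat m^{(k)}=0$. Hence $T_i\hat m^{(k)}=\hat Y_i^{(k)}$ and $\partial_{ij}u^{(k)}=\partial_{ij}m^{(k)}$. It follows that $Y_i^{(k)}-\hat Y_i^{(k)}=T_iu^{(k)}+\cE_i^{(k)}$, and Lemma~\ref{l:div}(a) and \eqref{e:B} bound these two terms by $C/\sqrt N$ in $L^2$.
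\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gauss}]
Take $S=\{i_1,\dots,i_L\}$, and form $\hat\by$ and $\hat\Sigma$ from the $\hat Y$ and $\hat q$. By Lemma~\ref{l:cavity}, $\E f(\hat\by)=\E\,\Gamma_f(\hat\Sigma)$. By \eqref{e:interp} and the same lemma,
\[
|\E f(\by)-\E\,\Gamma_f(\Sigma)|\le\sum_s\E\big|Y_{i_s}^{(k_s)}-\hat Y_{i_s}^{(k_s)}\big|+\frac12\sum_{s,t}\E\big|\hat\Sigma(s,t)-\Sigma(s,t)\big|\le\frac C{\sqrt N}.\qedhere
\]
\end{proof}

\subsection{Bounding the derivatives / Proof of Theorem \ref{t:deriv}}\label{s:deriv}

\begin{proof}[Proof of Theorem \ref{t:deriv} (using Lemma \ref{l:div})]
We use induction on $k$. For $k=1$, the vector $m^{(1)}$ is constant and $\cE^{(1)}=0$. Assume \eqref{e:A} and \eqref{e:B} for $k$. We claim that
\begin{equation}\label{e:key}
\partial_\alpha T_i\partial_\gamma m^{(k)}\preceq w_\alpha(i)\qquad\text{whenever }|\alpha|+|\gamma|\ge1.
\end{equation}
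Move $\partial_\alpha$ past $T_i$ by \eqref{e:comm}. This produces $T_i\partial_\alpha\partial_\gamma m^{(k)}$ and at most $|\alpha|$ further terms. The further terms occur only if $i\in\alpha$. Each of them is a coordinate of $m^{(k)}$ or a derivative of one, and so is $\preceq1$. By \eqref{e:A} and \eqref{e:count}, every derivative of $m^{(k)}$ of positive order has $[\,\cdot\,]_n$-norm at most $CN^{-1/2}$, for each $n$. Lemma~\ref{l:div}(b) therefore gives $T_i\partial_\alpha\partial_\gamma m^{(k)}\preceq N^{-1/2}$. This proves \eqref{e:key}.

\emph{The bound \eqref{e:A} for $k+1$.} By \eqref{e:split}, \eqref{e:B} and \eqref{e:key}, we have $\partial_\alpha Y_i^{(k)}\preceq w_\alpha(i)$ for all $|\alpha|\ge1$. By the chain rule, $\partial_\alpha m_i^{(k+1)}$ is a sum of boundedly many terms
\[
\tanh^{(r)}\big(h+Y_i^{(k)}\big)\,\partial_{\alpha_1}Y_i^{(k)}\cdots\partial_{\alpha_r}Y_i^{(k)},
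\]
where $r\ge1$ and the $\alpha_s$ are nonempty sublists of $\alpha$. Each derivative of $\tanh$ is bounded, and $w_{\alpha_s}(i)\le w_\alpha(i)\le1$. So each term is $\preceq w_\alpha(i)$.

\emph{The bound \eqref{e:B} for $k+1$.} Only (I) has to be considered. Put $\tau_j:=1-(m_j^{(k+1)})^2$, so that $\On_i^{(k+1)}=\sigma^2\sum_j\tau_jm_i^{(k)}$. For $j\neq i$, \eqref{e:split} and \eqref{e:comm} give
\[
\partial_{ij}m_j^{(k+1)}=\tau_j\,\partial_{ij}Y_j^{(k)}=\tau_j\Big(m_i^{(k)}+T_j\partial_{ij}m^{(k)}+\partial_{ij}\cE_j^{(k)}\Big).
\]
On summing over $j\ne i$, the first term cancels all but one summand of the Onsager correction:
\begin{equation}\label{e:Erec}
\cE_i^{(k+1)}=\frac{\beta^2}N\sum_{j\ne i}\tau_j\Big(T_j\partial_{ij}m^{(k)}+\partial_{ij}\cE_j^{(k)}\Big)-\frac{\beta^2}N\,\tau_i\,m_i^{(k)}.
\end{equation}
Apply $\partial_\alpha$ and the product rule. By \eqref{e:A} for $k$ and $k+1$, the variables $\tau_j$ and $m_i^{(k)}$ and all their derivatives are $\preceq1$. By \eqref{e:key} and \eqref{e:B}, the derivative of the $j$-th bracket along any sublist of $\alpha$, including the empty one, is $\preceq w_\alpha(j)$. Hence
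\[
\partial_\alpha\cE_i^{(k+1)}\preceq\frac1N\sum_{j}w_\alpha(j)+\frac1N,
\]
and \eqref{e:count} completes the induction.
\end{proof}

\subsection{Moments of the divergence / Proof of Lemma \ref{l:div}}\label{s:div}

\begin{proof}[Proof of Lemma \ref{l:div}]
Let $X$ be a $\mathcal C^1$ function of $J$ such that $X$ and its gradient grow at most polynomially. Gaussian integration by parts gives
\begin{equation}\label{e:dual}
\E[X\,T_iu]=\sigma^2\sum_{j\ne i}\E[u_j\,\partial_{ij}X].
\end{equation}

(a) Use \eqref{e:dual} with $X=T_iu$, then \eqref{e:comm}, then \eqref{e:dual} once more:
\[
\E\big[(T_iu)^2\big]=\sigma^2\sum_{j\ne i}\E[u_j^2]+\sigma^4\sum_{j,j'\ne i}\E\big[\partial_{ij}u_{j'}\,\partial_{ij'}u_j\big].
\]
The first term is at most $\beta^2[u]_2^2$. By Cauchy--Schwarz, the second is at most $\sigma^4N\sum_{j\ne i}[\partial_{ij}u]_2^2$, which proves (a).

(b) It suffices to treat $p=2\cdot(3/2)^r$ for $r=0,1,2,\dots$, and (a) is the case $r=0$. So let $p\ge3$, and suppose that the claim holds for $2p/3$. Put $V:=T_iu$. By \eqref{e:dual} with $X=V|V|^{p-2}$ and by \eqref{e:comm},
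\[
\E|V|^p=(p-1)\,\sigma^2\sum_{j\ne i}\E\Big[|V|^{p-2}\,u_j\,\big(u_j+T_i\partial_{ij}u\big)\Big].
\]
Apply H\"older's inequality to the three factors, with exponents $\frac p{p-2}$, $2p$ and $\frac{2p}3$. Cancelling $\|V\|_p^{p-2}$, we obtain
\[
\|V\|_p^2\le(p-1)\,\beta^2\,[u]_{2p}\Big([u]_{2p}+\max_{j\ne i}\|T_i\partial_{ij}u\|_{2p/3}\Big).
\]
The claim for $2p/3$, applied to $\partial_{ij}u$, now gives the claim for $p$, with $n$ replaced by $\max(n+1,2p)$.
\end{proof}

\section{Covariances of the effective fields}\label{s:cov}

Given $\cF_S$, cavity fields at different sites are independent. This yields the law of large numbers for the overlaps.

\begin{proof}[Proof of Theorem \ref{t:prop}]
For the first estimate take $f(y,y')=\tanh(h+y)\tanh(h+y')$ and $b_i=1$. For the second take $f(y,y')=\tanh(h+y)$ and $b_i=m_i^{(1)}$. In both cases the difference to be bounded equals $N^{-1}\sum_ib_i\xi_i$, where
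\[
\xi_i:=f\big(Y_i^{(k)},Y_i^{(l)}\big)-\Gamma_f(\Sigma),\qquad
\Sigma:=\beta^2\begin{pmatrix}q_N^{(k)}&q_N^{(k,l)}\\[2pt] q_N^{(k,l)}&q_N^{(l)}\end{pmatrix}.
\]
Fix $i\ne j$, take $S=\{i,j\}$, and define $\hat\xi_i,\hat\xi_j$ in the same way from the $\hat Y$ and $\hat q$. By Lemma~\ref{l:cavity} they are independent and centered given $\cF_S$, so $\E[\hat\xi_i\hat\xi_j]=0$. By the same lemma and \eqref{e:interp}, they are within $C/\sqrt N$ of $\xi_i,\xi_j$ in $L^2$. All four variables are bounded by $2$, whence $|\E[\xi_i\xi_j]|\le C/\sqrt N$. Therefore
\[
\E\Big[\Big(\frac1N\sum_{i}b_i\xi_i\Big)^2\Big]\le\frac4N+\frac C{\sqrt N}.\qedhere
\]
\end{proof}

\section{Fixed point analysis}\label{s:fp}

This section is deterministic. Fix any $\delta\in(0,1]$ if $h=0$ and $|\beta|>1$, and put $\delta:=0$ otherwise. The starting data range over the compact set
\[
D:=\{(x_1,\mu):\ \delta\le x_1\le1,\ \mu^2\le x_1\}.
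\]
Given $(x_1,\mu)$, let $x_{k+1}:=\phi(x_k)$, and define a symmetric array by
\begin{equation}\label{e:Q}
Q_{1,1}:=x_1,\qquad Q_{1,l+1}:=\mu\,\chi(x_l),\qquad Q_{k+1,l+1}:=\psi(Q_{k,l},x_k,x_l).
\end{equation}
By induction and Cauchy--Schwarz, $Q_{k,k}=x_k$ and $Q_{k,l}^2\le x_kx_l$. So the array is well defined, and each entry is a continuous function of $(x_1,\mu)$.

\begin{theorem}\label{t:fp}
Uniformly on $D$, we have $x_k\to q$ and $\sup_{l>k}|Q_{k,l}-\tilde q|\to0$ as $k\to\infty$. Moreover, $\tilde q=q$ if and only if \eqref{e:AT} holds.
\end{theorem}

If $h=0$ and $|\beta|\le1$, then $\phi$ is increasing and $\phi(x)<\beta^2x\le x$ for $x>0$. So the orbit of $1$ under $\phi$ decreases to $0$ and dominates $(x_k)$. Since $Q_{k,l}^2\le x_k$, $\tilde q=q=0$ and \eqref{e:AT} holds, the theorem follows in this case. For the rest of the section we assume that $h\ne0$ or $|\beta|>1$.

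\subsection{The variances}\label{s:var}

\begin{lem}\label{l:var}
The map $\phi$ has a unique positive fixed point $q$, and $x_k\to q$ uniformly on $D$. There is $c>0$ such that $x_k\in[c,1]$ for all $k\ge2$ and all data in $D$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{e:elastic}
-\tfrac12\phi(x)<x\phi'(x)<\phi(x)\qquad\text{for }x>0.
\end{equation}
With $X:=h+\beta\sqrt xZ$, differentiation and integration by parts give
\[
x\phi'(x)=\EE\big[(X-h)\tanh X\,\tanh'X\big]=\tfrac12\,\EE\big[(Z^2-1)\tanh^2X\big].
\]
The last expression yields the lower bound. For the upper bound, note that $y\tanh y\,\tanh'y<\tanh^2y$ for $y\ne0$. Also $h\,\EE[\tanh X\,\tanh'X]\ge0$, because $\tanh\cdot\tanh'$ is odd and positive on $(0,\infty)$, while the density $\nu$ of $X$ satisfies $h(\nu(y)-\nu(-y))\ge0$ for $y>0$.

As $x\downarrow0$, the ratio $\phi(x)/x$ tends to $\infty$ if $h\ne0$, and to $\beta^2>1$ if $h=0$. Since $\phi(1)<1$, there is a fixed point $q\in(0,1)$. By \eqref{e:elastic}, the map $s\mapsto\log\phi(e^s)$ has a continuous derivative with values in $(-\frac12,1)$. It is therefore a strict contraction of every compact interval centered at $\log q$, and in particular $q$ is unique. Finally, $x_2$ lies in the compact set $\phi([\delta,1])\subset(0,1]$. So one such interval contains $\log x_2$ for all data, and the remaining claims follow.
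\end{proof}

\subsection{The correlations}

Let $(H_n)_{n\ge0}$ be the Hermite polynomials, normalized to form an orthonormal basis for the standard Gaussian law. Recall that $H_n'=\sqrt n\,H_{n-1}$, and that $\EE[H_n(Z')H_{n'}(Z'')]=\rho^n\I_{\{n=n'\}}$ for jointly Gaussian standard variables $Z',Z''$ with correlation $\rho$. Whenever $\phi(x)>0$, expand
\[
\frac{\tanh(h+\beta\sqrt x\,z)}{\sqrt{\phi(x)}}=\sum_{n\ge0}a_n(x)H_n(z),\qquad\text{so that}\quad\sum_{n\ge0}a_n(x)^2=1.
\]
For $|\rho|\le1$ we then have
\[
R(\rho,x,y):=\frac{\psi(\rho\sqrt{xy},x,y)}{\sqrt{\phi(x)\phi(y)}}=\sum_{n\ge0}a_n(x)a_n(y)\rho^n.
\]
In particular $F_x(\rho):=R(\rho,x,x)$ is a probability generating function. For $x>0$ the expanded function is not affine in $z$. Hence $F_x$ is strictly increasing and strictly convex on $[0,1]$, with $F_x(1)=1$.

Put $F:=F_q$, that is, $F(\rho)=\psi(q\rho,q,q)/q$. Its smallest fixed point in $[0,1]$ is $\eta:=\tilde q/q$. By Parseval's identity for the derivative in $z$,
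\[
F'(1)=\sum_{n\ge1}n\,a_n(q)^2=\beta^2\,\EE\cosh^{-4}(h+\beta\sqrt qZ).
\]
Strict convexity now gives the dichotomy known from Galton--Watson processes:
\begin{equation}\label{e:GW}
\eta=1\iff F'(1)\le1\iff\text{\eqref{e:AT} holds}.
\end{equation}
It also gives $F(\rho)>\rho$ on $[0,\eta)$ and $F(\rho)<\rho$ on $(\eta,1)$. As $F$ is increasing, its iterates $F^{\circ n}$ converge to $\eta$ at every point of $[0,1)$, and also at $1$ if $\eta=1$. They are power series with nonnegative coefficients, so $|F^{\circ n}(\rho)-F^{\circ n}(0)|\le F^{\circ n}(b)-F^{\circ n}(0)$ for $|\rho|\le b\le 1$. Consequently
\begin{equation}\label{e:unif}
\lim_{n\to\infty}\,\sup_{|\rho|\le b}|F^{\circ n}(\rho)-\eta|=0\qquad\text{if }0\le b<1,\text{ or if }b=\eta=1.
\end{equation}

For $k<l$ let $\rho_{k,l}:=Q_{k,l}/\sqrt{x_kx_l}\in[-1,1]$, with $\rho_{1,l}:=0$ if $x_1=0$. Since $\phi(x_k)\ge c$ for all $k\ge1$, the recursion \eqref{e:Q} becomes
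\begin{equation}\label{e:rho}
\rho_{k+1,l+1}=R(\rho_{k,l},x_k,x_l).
\end{equation}
When \eqref{e:AT} fails, we have to keep these correlations away from $\pm1$.

\begin{lem}\label{l:away}
If $\eta<1$, there are $K\in\N$ and $r<1$ such that $\rho_{k,l}^2\le r$ for all $l>k\ge K$ and all data in $D$.
\end{lem}

\begin{proof}
The inequality $\mu^2\le x_1$, and Cauchy--Schwarz in the series for $R$, give respectively
\begin{equation}\label{e:CS}
\rho_{1,l+1}^2\le F_{x_l}(0)\qquad\text{and}\qquad\rho_{k+1,l+1}^2\le F_{x_l}\big(\rho_{k,l}^2\big).
\end{equation}
Let $r_k$ be the supremum of $\rho_{k,l}^2$ over $l>k$ and over $D$. The function $G:=\max_{x\in[c,1]}F_x$ is increasing on $[0,1]$, and by compactness it maps $[0,1)$ into itself.

We first check that $r_2<1$. For $l\ge4$, \eqref{e:CS} gives $\rho_{2,l}^2\le G(G(0))<1$. For $l=3$, note that $\rho_{1,2}^2<1$ at each point of $D$: this follows from \eqref{e:CS} if $x_1>0$, and from the definition if $x_1=0$. Hence $\rho_{2,3}^2\le F_{x_2}(\rho_{1,2}^2)<1$ at each point of $D$. As $\rho_{2,3}=Q_{2,3}/\sqrt{x_2x_3}$ is continuous on the compact set $D$, we get $r_2<1$. By \eqref{e:CS} we have $r_{k+1}\le G(r_k)$, so $r_k<1$ for all $k\ge2$.

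Now fix $r_*\in(\eta,1)$. Since $F(r_*)<r_*$, Lemma~\ref{l:var} provides $K\ge2$ such that $F_{x_l}(r_*)\le r_*$ for all $l\ge K$ and all data. Let $r:=\max(r_*,r_K)<1$. By convexity and $F_{x_l}(1)=1$, also $F_{x_l}(r)\le r$ for $l\geq K$. Induction in \eqref{e:CS} gives $r_k\le r$ for all $k\ge K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fp}]
By Lemma~\ref{l:var} and \eqref{e:GW}, it remains to show that $\rho_{k,l}\to\eta$ as $k\to\infty$, uniformly in $l>k$ and on $D$. Let $b:=1$ if $\eta=1$, and otherwise $b:=\sqrt r$ with $r$ from Lemma~\ref{l:away}. In both cases $|\rho_{k,l}|\le b$ for all large $k$, all $l>k$ and all data.

The function $R$ is uniformly continuous on $[-1,1]\times[c,1]^2$, and $x_k\to q$ uniformly. For fixed $n$, applying \eqref{e:rho} $n$ times therefore shows that $\rho_{k+n,l+n}-F^{\circ n}(\rho_{k,l})\to0$ as $k\to\infty$, uniformly in $l>k$ and on $D$. Thus
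\[
\limsup_{k\to\infty}\ \sup_D\ \sup_{l>k}|\rho_{k,l}-\eta|\le\sup_{|\rho|\le b}|F^{\circ n}(\rho)-\eta|.
\]
Let $n\to\infty$ and use \eqref{e:unif}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:main}]
The statement about $\tilde q$ is contained in Theorem~\ref{t:fp}. Let $Q$ be the array \eqref{e:Q} for the possibly random data $(x_1,\mu)=(q_N^{(1)},\bar m)$, which satisfy $\mu^2\le x_1\le1$. Since $\psi$ and $\chi$ are Lipschitz, Theorem~\ref{t:prop} and induction on $\max(k,l)$ give
\[
\big\|q_N^{(k,l)}-Q_{k,l}\big\|_2\le C(\beta,k,l)\,N^{-1/4}.
\]
Write $q_{k,l}:=q$ if $k=l$, and $q_{k,l}:=\tilde q$ otherwise. Let $\delta$ be as in Section~\ref{s:fp}. By Theorem~\ref{t:fp} there is $K$, independent of $N$, such that $|Q_{k,l}-q_{k,l}|\le\varepsilon/2$ whenever $k,l\ge K$ and $q_N^{(1)}\ge\delta$. Hence, for $k,l\ge K$,
\[
\limsup_{N\to\infty}\PP\big(|q_N^{(k,l)}-q_{k,l}|>\varepsilon\big)\le\limsup_{N\to\infty}\PP\big(q_N^{(1)}<\delta\big).
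\]
If $\delta=0$, the right-hand side is zero. In the remaining case $h=0$, $|\beta|>1$, Fatou's lemma bounds it by $\PP(\liminf_Nq_N^{(1)}\le\delta)$. By \eqref{e:start}, this tends to zero as $\delta\downarrow0$.
\end{proof}

\end{document}
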